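# A short proof of the mutual information formula for linear-rank matrix denoising

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pourkamali, Barbier and Macris proved that the mutual information between a rotationally invariant symmetric matrix and its observation in Gaussian noise is given asymptotically by a spherical integral. We give a short elementary proof. The chain rule yields the formula at finite $N$, with error $O(N^{-1}\log N)$. The existence and the value of the limit then follow from the fact that the eigenvalue density of the observation integrates to one. The proof uses neither interpolation nor the Guionnet–Zeitouni theorem on spherical integrals.

## 1. Introduction

### The theorem

For real symmetric $N\times N$ matrices put $\langle A,B\rangle=N^{-1}\operatorname{Tr}AB$ and $\|A\|^2=\langle A,A\rangle$. Thus $\|A\|^2$ is the second moment of the empirical spectral measure $\mu_A$. We identify vectors in $\mathbb R^N$ with diagonal matrices. Convergence of measures is weak convergence.

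The noise $Z$ is a GOE matrix, with density $\phi(z)=c_Ne^{-N^2\|z\|^2/4}$. The standard semicircle law is $\sigma$, and $dU$ is the Haar probability measure on $O(N)$. Define

$$
J_N(A,B)=\frac1{N^2}\log\int e^{N^2\langle UAU^{\mathsf T},B\rangle/2}\,dU,
\qquad
\Sigma(\nu)=\iint\log|x-y|\,d\nu(x)\,d\nu(y).
$$

Let $S=S_N$ be a sequence of random symmetric matrices, independent of the noise, whose laws are invariant under orthogonal conjugation. Suppose that $\mu_S\to\rho$ almost surely, for a deterministic probability measure $\rho$. Fix $\gamma>0$ and set

$$A=\sqrt\gamma\,S,\qquad Y=A+Z .$$

Let $\mu$ be the image of $\rho$ under $x\mapsto\sqrt\gamma\,x$, and let $\nu=\mu\boxplus\sigma$.

The main theorem of Pourkamali, Barbier and Macris [1, Theorem 1] assumes that $\rho$ has compact support and that $\|S\|^2$ is almost surely bounded. It states that

$$
\frac{I(S;Y)}{N^2}\longrightarrow\frac\gamma2\int x^2\,d\rho(x)-\mathcal J[\mu,\nu]. \tag{1}
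$$

Here $\mathcal J[\mu,\nu]$ is the almost sure limit of $J_N(A_N,A_N+Z)$ when the spectral measures of $A_N$ converge to $\mu$ together with their second moments. Section 6 compares these conventions with the wording of [1].

We prove the following statement, which contains (1).

**Theorem 1.** *Assume that $\mu_S\to\rho$ almost surely and that $\sup_N\mathbb E\|S\|^2<\infty$. Then*

$$\iota:=\tfrac12\Sigma(\nu)+\tfrac18$$

*is finite, and the following hold.*

*(a) $N^{-2}I(S;Y)\to\iota$.*

*(b) $\frac12\|A\|^2-J_N(A,Y)\to\iota$ almost surely on the event $\{\sup_N\|S\|<\infty\}$.*

*(c) The limit $\mathcal J[\mu,\nu]$ exists and equals $\frac\gamma2\int x^2d\rho-\iota$. In particular, (1) holds.*

### Previous work

Formula (1) was derived non-rigorously by Barbier and Macris [2] and by Maillard, Krzakala, Mézard and Zdeborová [3].

The proof in [1, §6 and Appendix D] consists of two propositions and ten lemmas. It introduces an auxiliary model with independent eigenvalues and compares the two models by Gaussian interpolation and Wasserstein estimates. The existence of $\mathcal J$ is imported from Guionnet and Zeitouni [4], whose proof rests on a large deviation principle for Dyson Brownian motion.

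The explicit value $\iota$ appears in [1, Theorem 3] under an extra assumption, the optimality of a particular estimator. Maillard, Troiani, Martin, Krzakala and Zdeborová [5, Theorem 4.3] obtain it without that assumption. Their argument is short, but it takes (1) and the results of [4] as inputs. Later work on matrix sensing [6] quotes their result. Semerjian [7] gives a more elementary treatment of the denoising problem, but it is restricted to polynomial estimators of bounded degree. I know of no earlier proof of (1) that avoids [4].

### What is new

The formulas are known. The contribution is the proof, which has two steps.

1. Proposition 2 is one application of the chain rule. If the existence of $\mathcal J$ is taken from [4], as it is in [1], this step replaces the whole proof in [1]. It also gives an explicit error bound at every $N$.
2. Proposition 4 proves that $\mathcal J[\mu,\mu\boxplus\sigma]$ exists and computes it, using two volume estimates in $\mathbb R^N$. This removes the dependence on [4].

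Compact support is not needed. We do not reprove [4] for general pairs of measures, which (1) does not require.

Two ideas are borrowed. The appearance of the spherical integral in the eigenvalue density of $A+Z$ is also the starting point of [4]. Spreading eigenvalues apart to bound a Vandermonde determinant from below is a device from the work of Voiculescu [8] and of Ben Arous and Guionnet [9].

## 2. Preliminaries

Besides basic measure theory and the elementary rules for mutual information, we use three classical facts.

**(C) Gaussian capacity bound** [10, Chapter 9]. If $W$ is a centred isotropic Gaussian vector in a $d$-dimensional Euclidean space and $X$ is independent of $W$, then

$$I(X;X+W)\le\frac d2\log\Big(1+\frac{\mathbb E|X|^2}{\mathbb E|W|^2}\Big).$$

**(W) Weyl's integration formula** [11, §4.1]. If a random real symmetric matrix has a conjugation-invariant density $p$, its ordered eigenvalues have density $w_N\,p(x)\prod_{i<j}(x_j-x_i)$ on $\{x_1<\dots<x_N\}$. The constant $w_N$ depends only on $N$.

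**(P) Pastur's deformed semicircle law** [12; 13, Chapter 2]. If the $A_N$ are deterministic and $\mu_{A_N}\to\mu$, then $\mu_{A_N+Z}\to\mu\boxplus\sigma$ almost surely.

We also use the value $\Sigma(\sigma)=-\frac14$. It follows from the classical integral $\int\log|x-y|\,d\sigma(y)=\frac{x^2}4-\frac12$ for $|x|\le2$.

The variable $\|Z\|^2$ has mean $1+1/N$ and variance $O(N^{-2})$. For deterministic $A$, the variable $\langle A,Z\rangle$ is centred with variance $2\|A\|^2/N^2$. So if $\|A_N\|$ is bounded, Chebyshev's inequality and Borel–Cantelli give

$$
\|Z\|^2\to1,\qquad\langle A_N,Z\rangle\to0\qquad\text{almost surely.} \tag{2}
$$

For fixed $A$ and Haar $U$, the matrix $UAU^{\mathsf T}+Z$ has density $p_A=c_Ne^{-N^2f_A}$, where

$$
f_A(y)=-\frac1{N^2}\log\int e^{-N^2\|y-UAU^{\mathsf T}\|^2/4}\,dU\ \ge\ 0. \tag{3}
$$

This depends only on the eigenvalues of $A$ and of $y$. Expanding the square gives $f_A(y)=\frac14\|A\|^2+\frac14\|y\|^2-J_N(A,y)$. Put

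$$D_N(A)=\tfrac12\|A\|^2-J_N(A,A+Z),\qquad i_N(A)=\mathbb E_Z\,D_N(A).$$

Then

$$
\frac1{N^2}\log\frac{\phi(Z)}{p_A(A+Z)}
=f_A(A+Z)-\tfrac14\|Z\|^2
=D_N(A)+\tfrac12\langle A,Z\rangle. \tag{4}
$$

## 3. The eigenvalues of the signal carry little information

**Proposition 2.** *For every fixed $A$ we have $0\le i_N(A)\le\|A\|$. If $A$ is random, rotationally invariant and independent of $Z$, with $m=\mathbb E\|A\|^2<\infty$, then*

$$
0\le\frac{I(A;A+Z)}{N^2}-\mathbb E\,i_N(A)\le\frac1{2N}\log\Big(1+\frac{Nm}2\Big). \tag{5}
$$

*Proof.* Realize $A$ as $UaU^{\mathsf T}$, where $a\in\mathbb R^N$ is the vector of eigenvalues and $U$ is Haar and independent of $a$. Let $Y=A+Z$.

Given $a$, the matrix $Y$ has density $p_a$. Given $a$ and $U$, it has density $\phi(\cdot-A)$. Taking expectations in (4) therefore shows that, for fixed $a$, the mutual information between $UaU^{\mathsf T}$ and $Y$ is $N^2i_N(a)$. Apply (C) with $d=N(N+1)/2\le N^2$ and $\mathbb E\|Z\|^2\ge1$ to get

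$$0\le i_N(a)\le\tfrac12\log(1+\|a\|^2)\le\|a\|.$$

For random $a$, the chain rule gives

$$I(A;Y)=I(a,U;Y)=I(U;Y\mid a)+I(a;Y)=N^2\,\mathbb E\,i_N(A)+I(a;Y).$$

To bound the last term, reveal $U$. The observer then knows $U^{\mathsf T}YU=a+Z'$, where $Z'=U^{\mathsf T}ZU$ is GOE and independent of $(a,U)$. Only the $N$ diagonal entries carry information about $a$, and $\mathbb E\|\operatorname{diag}Z'\|^2=2/N$. By (C) with $d=N$,

$$0\le I(a;Y)\le I(a;Y,U)=I(a;a+\operatorname{diag}Z')\le\frac N2\log\Big(1+\frac{Nm}2\Big).\qquad\square$$

**Remark.** Suppose one grants, as [1] does, that $\|S\|$ is bounded, that $\|S\|^2\to\int x^2d\rho$, and that $J_N(A,Y)\to\mathcal J[\mu,\nu]$. Then (1) is already proved. Indeed, $|J_N(A,Y)|\le\frac12\|A\|\|Y\|$ is bounded in $L^2$, so we can pass to the limit in (5). The next section makes the proof independent of [4].

## 4. The limit of the spherical integral

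For $x_1\le\dots\le x_N$ and $\varepsilon\ge0$ put

$$V_\varepsilon(x)=\frac1{N^2}\sum_{i<j}\log\Big(x_j-x_i+\varepsilon\,\frac{j-i}N\Big).$$

In this section $N$ may tend to infinity along any subsequence.

**Lemma 3.** *Let $\lambda=\lambda^{(N)}\in\mathbb R^N$ be ordered vectors with $\sup_N\|\lambda\|<\infty$ and $\mu_\lambda\to\nu$. Then $\Sigma(\nu)\in[-\infty,\infty)$, and for $0<\varepsilon\le1$,*

$$\limsup_N V_0(\lambda)\le\tfrac12\Sigma(\nu)\le\liminf_N V_\varepsilon(\lambda).$$

*Proof.* The measure $\nu$ has a finite second moment, so $\Sigma(\nu)$ is well defined in $[-\infty,\infty)$. Let $Q$ be the quantile function of $\nu$, and let $T=\{0<s<t<1\}$. Then

$$\tfrac12\Sigma(\nu)=\iint_T\log\big(Q(t)-Q(s)\big)\,ds\,dt.$$

For $(s,t)\in T$ put $i=\lceil Ns\rceil$ and $j=\lceil Nt\rceil$. Let $g_{N,\varepsilon}(s,t)=\log(\lambda_j-\lambda_i+\varepsilon(j-i)/N)$ if $i<j$, and let $g_{N,\varepsilon}(s,t)=0$ if $i=j$. Then $V_\varepsilon(\lambda)=\iint_Tg_{N,\varepsilon}$. Weak convergence implies almost everywhere convergence of quantile functions, so

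$$g_{N,\varepsilon}(s,t)\to\log\big(Q(t)-Q(s)+\varepsilon(t-s)\big)\quad\text{almost everywhere.}$$

Let $\varepsilon>0$. When $i<j$ we have $N(t-s)\le j-i+1\le2(j-i)$. Hence $g_{N,\varepsilon}\ge\log(\varepsilon(t-s)/2)$ on all of $T$. This minorant is integrable, so Fatou's lemma gives the second inequality.

Let $\varepsilon=0$. The positive parts satisfy $g_{N,0}^+\le|\lambda_i|+|\lambda_j|$, so they are bounded in $L^2(T)$ and converge in $L^1(T)$. Fatou's lemma for the negative parts gives the first inequality. $\square$

**Proposition 4.** *Let $A=A_N$ be deterministic, with $\|A\|\le K$ and $\mu_A\to\mu$. Put $\nu=\mu\boxplus\sigma$. Then $\Sigma(\nu)$ is finite, and*

$$D_N(A)\to\tfrac12\Sigma(\nu)+\tfrac18\qquad\text{almost surely and in }L^1.$$

*Proof.* Let $\lambda$ be the ordered eigenvalues of $A+Z$, and put $R=K+2$. By (P) and (2), almost surely $\mu_\lambda\to\nu$ and $\|\lambda\|\le R$ for all large $N$.

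Conjugating $A+Z$ by an independent Haar matrix preserves $\lambda$ and produces a matrix with density $p_A$. By (W), the density of $\lambda$ is

$$q(x)=\exp\Big(N^2\big[V_0(x)-f_A(x)+k_N\big]\Big),\qquad x_1<\dots<x_N,$$

where $k_N=N^{-2}\log(w_Nc_N)$ does not depend on $A$. The exponent has scale $N^2$, but there are only $N$ variables. We use this twice.

*Step 1: a sample rarely falls where its density is tiny.* The ball $\{\|x\|\le R\}$ lies in a cube of side $2R\sqrt N$. Hence

$$\mathbb P\big(\|\lambda\|\le R,\ q(\lambda)\le e^{-N^{3/2}}\big)\le(2R\sqrt N)^Ne^{-N^{3/2}}.$$

This is summable. So almost surely, for all large $N$,

$$f_A(\lambda)-k_N\le V_0(\lambda)+N^{-1/2}. \tag{6}$$

*Step 2: a density cannot be huge on a whole box.* Fix $0<\varepsilon\le1$ and a value of $\lambda$ with $\|\lambda\|\le R$. Consider the box

$$B=\prod_{i=1}^N\Big[\lambda_i+\frac{(2i-1)\varepsilon}N,\ \lambda_i+\frac{2i\varepsilon}N\Big],$$

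which has volume $(\varepsilon/N)^N$. For $x\in B$ and $i<j$,

$$x_j-x_i\ge\lambda_j-\lambda_i+\frac{(2(j-i)-1)\varepsilon}N\ge\lambda_j-\lambda_i+\varepsilon\,\frac{j-i}N.$$

So $x$ is strictly increasing and $V_0(x)\ge V_\varepsilon(\lambda)$. Also $\|x-\lambda\|\le2\varepsilon$, so for every $U$ the triangle inequality gives

$$\tfrac14\|x-UAU^{\mathsf T}\|^2\le\tfrac14\|\lambda-UAU^{\mathsf T}\|^2+C\varepsilon,\qquad C=R+K+1.$$

By (3), $f_A(x)\le f_A(\lambda)+C\varepsilon$. Inserting these two bounds in $\int_Bq\le1$ yields

$$f_A(\lambda)-k_N\ge V_\varepsilon(\lambda)-C\varepsilon-\frac1N\log\frac N\varepsilon. \tag{7}$$

Apply Lemma 3 to (6) and (7), and let $\varepsilon\to0$. Since $f_A(\lambda)=f_A(A+Z)$, we obtain

$$f_A(A+Z)-k_N\to\tfrac12\Sigma(\nu)\qquad\text{almost surely, in }[-\infty,\infty). \tag{8}$$

*Step 3: the constant.* For $A=0$, statement (8) reads $\frac14\|Z\|^2-k_N\to\frac12\Sigma(\sigma)=-\frac18$. Hence $k_N\to\frac38$.

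For general $A$ it follows that $f_A(A+Z)\to\frac12\Sigma(\nu)+\frac38$. Since $f_A\ge0$, the number $\Sigma(\nu)$ is finite. By (4) and (2), $D_N(A)\to\frac12\Sigma(\nu)+\frac18$ almost surely. Finally, $|D_N(A)|\le K^2+\frac12K\|Z\|$ is bounded in $L^2$, so the convergence also holds in $L^1$. $\square$

## 5. Proof of Theorem 1

Let $M=\sup_N\mathbb E\|A\|^2$. By Fatou's lemma, almost every realization of $(A_N)$ has a subsequence that is bounded in norm. So $\mu$ has a finite second moment, and $\iota$ is finite by Proposition 4.

**(a)** Fix $K>0$. For almost every realization of $(A_N)$, apply the $L^1$ statement of Proposition 4 along those $N$ for which $\|A_N\|\le K$, if there are infinitely many. This gives

$$|i_N(A)-\iota|\,\mathbf 1\{\|A\|\le K\}\to0\qquad\text{almost surely.}$$

Since $0\le i_N(A)\le\|A\|$, bounded convergence gives

$$\limsup_N\mathbb E|i_N(A)-\iota|\le\sup_N\mathbb E\big[(\|A\|+|\iota|)\,\mathbf 1\{\|A\|>K\}\big]\le\frac MK+\frac{|\iota|M}{K^2}.$$

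Letting $K\to\infty$ shows that $\mathbb E\,i_N(A)\to\iota$. As $I(S;Y)=I(A;Y)$, part (a) follows from (5).

**(b)** Condition on the signal sequence and apply Proposition 4.

**(c)** Take any deterministic sequence with $\mu_{A_N}\to\mu$ and $\|A_N\|^2\to\int x^2d\mu$. By Proposition 4, almost surely,

$$J_N(A_N,A_N+Z)=\tfrac12\|A_N\|^2-D_N(A_N)\to\frac\gamma2\int x^2d\rho-\iota.$$

By conditioning, the same holds for random sequences independent of the noise. So $\mathcal J[\mu,\nu]$ exists, does not depend on the sequence, and has the stated value. Together with (a), this proves (1). $\blacksquare$

## 6. Complements

### The hypotheses of [1]

Two points in the wording of [1] need comment.

First, the almost sure bound on $\|S\|^2$ is used in [1, §6.4] as a deterministic bound, to infer that $\sup_N\mathbb E\|S\|^2<\infty$. That inference is exactly our hypothesis.

A random bound alone would not suffice for (1). Take $S=e^{N^3}b_NG$, where $G$ is GOE and $b_N$ is an independent Bernoulli variable of mean $N^{-2}$. Then almost surely $S=0$ for all large $N$. Yet $I(S;Y)\ge I(S;Y\mid b_N)\sim N^3/2$.

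Second, [1, Remarks 1–2] takes its assumption to imply $\|S\|^2\to\int x^2d\rho$, and accordingly writes $\mathcal J[\mu,\nu]=\lim J_N(\sqrt\gamma S,Y)$. When the second moments converge, this is our definition.

Boundedness alone does not force them to converge. For $S=\sqrt N\,vv^{\mathsf T}$ with $v$ a uniform unit vector, we have $\rho=\delta_0$ and $\|S\|=1$. Part (b) gives $J_N(A,Y)\to\gamma/2$, whereas $\mathcal J[\delta_0,\sigma]=0$. In such cases $\mathcal J$ must be read as a function of the two measures, as its notation indicates. Theorem 1 proves (1) in these cases too.

### The minimum mean-square error

Theorem 1(a) is [1, Theorem 3] without the optimality assumption made there. The standard I-MMSE argument then gives [1, Theorem 2] without that assumption as well.

For this corollary only, we quote two results of Voiculescu that are also used in [1]. Let $\rho$ have compact support, and let $\rho_t$ be its free convolution with the semicircle law of variance $t>0$. For a measure with density $p$, write $\Phi=\frac{4\pi^2}3\int p^3$. Then

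$$\Sigma(\rho_t)-\Sigma(\rho_s)=\frac12\int_s^t\Phi(\rho_u)\,du\qquad(0<s<t)$$

by [14, 8], and $t\mapsto\Phi(\rho_t)$ is continuous on $(0,\infty)$ by [15].

**Corollary 5.** *Under the hypotheses of Theorem 1, if $\rho$ has compact support, then for every $\gamma>0$*

$$\mathbb E\big\|S-\mathbb E[S\mid Y]\big\|^2\longrightarrow\frac{1-\Phi(\nu)}\gamma,$$

*and the limit is continuous in $\gamma$.*

*Proof.* The measure $\nu$ is the dilation of $\rho_{1/\gamma}$ by $\sqrt\gamma$. Hence $\iota(\gamma)=\frac14\log\gamma+\frac12\Sigma(\rho_{1/\gamma})+\frac18$ is continuously differentiable, with

$$4\iota'(\gamma)=\frac1\gamma-\frac{\Phi(\rho_{1/\gamma})}{\gamma^2}=\frac{1-\Phi(\nu)}\gamma.$$

By the I-MMSE relation [16], the function $\gamma\mapsto N^{-2}I(S;Y)$ is concave, with derivative $\frac14\mathbb E\|S-\mathbb E[S\mid Y]\|^2$. When concave functions converge pointwise to a differentiable function, their derivatives converge too. $\square$
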